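\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb R)}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
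\title{Nonzero Lyapunov exponents in the determinant locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The second fundamental form of the Hodge bundle is the derivative of the
period matrix along the Teichm\"uller flow. For an ergodic
$\SL$-invariant probability measure, its maximal rank is at most the
number of positive Kontsevich--Zorich exponents. Forni, Matheus and
Zorich asked whether these two numbers can differ. We show that they
can in every genus $g\ge3$, and in no smaller genus.

For each $g\ge3$ we exhibit a square-tiled surface with $g$ positive
exponents on whose Teichm\"uller curve the maximal rank is
$\min\{g-1,\lfloor g/2\rfloor+2\}$. The rank is lost on summands of the
Hodge bundle which have Zariski dense symplectic monodromy and a second
fundamental form of rank one. Such summands occur in every even
dimension over loci of branched covers of any hyperelliptic orbit closure.
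\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\omega$ be a nonzero holomorphic one-form on a compact Riemann
surface $X$ of genus $g$. The derivative of the period matrix along the
Teichm\"uller geodesic of $(X,\omega)$ is the symmetric form
\begin{equation}\label{eq:B}
 B_\omega(\alpha,\beta)=\frac i2\int_X\frac{\alpha\beta}{\omega}\,\bar\omega,
 \qquad \alpha,\beta\in H^{1,0}(X).
\end{equation}
It is the second fundamental form of the Hodge bundle, and it enters
every variational formula for the Lyapunov exponents
$1=\lambda_1\ge\dots\ge\lambda_g\ge0$ of the Kontsevich--Zorich cocycle
\cite{Fo02,FMZ}. An ergodic $\SL$-invariant probability measure with
support $\MM$ therefore has two natural integers,
\[
 r(\MM)=\max_{(X,\omega)\in\MM}\operatorname{rank}B_\omega,
 \qquad
 p(\MM)=\#\{j:\lambda_j>0\}.
\]
The first is infinitesimal and the second is dynamical.

They agree in the standard examples. Both equal $g$ for a component of
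a stratum \cite{Fo02}. Forni, Matheus and Zorich found that they also
agree for square-tiled cyclic covers and for a locus of covers of higher
dimension, where automorphisms produce both a kernel of $B_\omega$ and
zero exponents. They asked whether $r(\MM)$ and $p(\MM)$ can ever differ
\cite[Problem~1]{FMZ}. In his classification of zero exponents, Filip
proved that
\begin{equation}\label{eq:filip}
 r(\MM)\le p(\MM)
\end{equation}
\cite[Theorem~1.1]{Fi17}; this result has since been quoted as an
equality \cite{ASF}. We answer the question by showing that
\eqref{eq:filip} can be strict, and that the difference can be nearly
half of the genus.

\subsection{From an exact differential to the smallest example}

The \emph{determinant locus} is the set of pairs $(X,\omega)$ for which
$B_\omega$ is degenerate. For $t\ne0,1$, put
\begin{equation}\label{eq:pencil}
 X_t:\ y^2=x(x+1)(x+9)\bigl((x+9)(x+1)^3-64tx\bigr),
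 \qquad \omega_t=(x+1)\frac{dx}y.
\end{equation}
These curves have genus three, and they satisfy
\begin{equation}\label{eq:certificate}
 6t\,\partial_t\Bigl((x^2+6x-3)\frac{dx}y\Bigr)
 =-(x^2+8x-9)\frac{dx}y-2\,d_x\Bigl(\frac{x(x+1)(x+9)}y\Bigr).
\end{equation}
Thus one holomorphic class has a holomorphic Gauss--Manin derivative
at every parameter.

\begin{maintheorem}[The smallest genus]\label{thm:A}
The pairs \eqref{eq:pencil} sweep out the Teichm\"uller curve $\MM$ of a
surface tiled by eight squares. The form $B_\omega$ has rank two at every
point of $\MM$, whereas $p(\MM)=3$. In genus at most two, $r=p$ for every
ergodic $\SL$-invariant probability measure.
\end{maintheorem}

This Teichm\"uller curve is already known in combinatorial form.
Forni proved that $p=g$ if the core curves of some cylinder decomposition
span a Lagrangian subspace of homology \cite{Fo11}. Delecroix and Matheus
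disproved the converse with a surface of genus three found by computer
search, for which they showed that $\lambda_2>\lambda_3>0$ \cite{DM}.
Proposition~\ref{prop:DM} identifies their curve with \eqref{eq:pencil}.
The new assertion for this curve is the rank of $B_\omega$. It does not
follow from the failure of Forni's criterion: there are cyclic covers
whose core curves span only a line in every periodic direction, although
$r=p$ is arbitrarily large \cite{Fo11,FMZ}.

\subsection{From a line to half of the Hodge bundle}

In higher genus the kernel can be much larger, still without a zero
exponent.

\begin{maintheorem}[Large kernels in every genus]\label{thm:B}
For every $g\ge3$ there is a square-tiled surface of genus $g$ whose
Teichm\"uller curve $\MM$ satisfies
\[
 p(\MM)=g,\qquad r(\MM)=\min\bigl\{g-1,\ \lfloor g/2\rfloor+2\bigr\}.
\]
\end{maintheorem}

The ratio $p/r$ tends to two in these examples. The rank must grow
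linearly, since the Eskin--Kontsevich--Zorich formula gives $g\le6r$
for every measure (Proposition~\ref{prop:bounds}).

Our surfaces cover the sphere with four branch values. Their only
modulus is the cross-ratio, so any one of the four values may be regarded
as the moving one. We make this choice separately for each summand of the
Hodge bundle. Two of the three summands used for $g\ge5$ then see just
one moving critical point, and the form has rank one on each. The third
has maximal rank, as a degeneration to a rational curve shows.

A form of rank one also controls the monodromy. If no holomorphic class
is flat, the monodromy is Zariski dense in the symplectic group
(Proposition~\ref{prop:rank-one}). The small rank is thus the means by
which we exclude zero exponents.

The variation of periods under motion of a branch point is classical
\cite{Rauch}. Gonz\'alez-Alonso and Torelli used deformations of branched
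covers to construct families whose Kodaira--Spencer kernel is larger than
the flat unitary summand \cite{GT}. Jafari showed that the genus-two
pencil $y^2=x^5-x+t$ has Kodaira--Spencer rank one and Zariski dense
monodromy, and exhibited its kernel by an identity of the same kind as
\eqref{eq:certificate} \cite{Jafari}. Here such families must be
realized inside the Hodge bundle of a Teichm\"uller curve, with control
of all the remaining summands.

\subsection{From square-tiled surfaces to hyperelliptic orbit closures}

The numbers $r(V)$ and $p(V)$ are defined in the same way for a flat
sub-Hodge structure $V$ of the Hodge bundle. For a single summand, no
upper bound on $p$ in terms of $r$ survives.

\begin{maintheorem}[Summands of rank one]\label{thm:C}
Let $\NN$ be an orbit closure of hyperelliptic translation surfaces of
genus at least two, and let $h\ge1$. There is an orbit closure $\MM$ of
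the same dimension, consisting of branched covers of surfaces in $\NN$,
with the following property. Over a finite cover of $\MM$, the real Hodge
bundle has a flat sub-Hodge structure $V$ of dimension $2h$ with monodromy
Zariski dense in $\Sp(V)$ and
\[
 r(V)=1,\qquad p(V)=h.
\]
In particular, $p(\MM)-r(\MM)\ge h-1$.
\end{maintheorem}

One may take for $\NN$ a hyperelliptic component of a stratum, or a
nonarithmetic Teichm\"uller curve in genus two. Strict inequality in
\eqref{eq:filip} therefore occurs for orbit closures of arbitrarily large
dimension and for Veech surfaces which are not square-tiled.

\subsection*{Reading guide and conventions}

Section~\ref{sec:monodromy} relates rank, monodromy and exponents.
Section~\ref{sec:hurwitz} computes ranks for covers with four branch
values. Sections~\ref{sec:three}, \ref{sec:every} and \ref{sec:covers}
apply these results to prove the three theorems in order.

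An \emph{orbit closure} means the support of an ergodic $\SL$-invariant
probability measure on a stratum of Abelian differentials. It is an
affine submanifold and the measure is of Lebesgue class \cite{EM}.
Since $B_\omega$ is real analytic, it has its maximal rank almost
everywhere. Scaling $\omega$ does not change this rank, so we do not
normalize areas.

Write $Q$ for the intersection form and $\nabla$ for the Gauss--Manin
connection. The \emph{Kodaira--Spencer form} of a family with parameter
$u$ is the form $Q(\nabla_u\alpha,\beta)$ on holomorphic classes. Along a
Teichm\"uller geodesic it is a nonzero constant multiple of $B_\omega$
\cite[\S2]{FMZ}. A \emph{flat holomorphic class} is a local flat section
which has type $(1,0)$ throughout an open subset of the base.

\section{Rank, monodromy, and exponents}\label{sec:monodromy}

The dynamical input is Filip's description of zero exponents in terms of
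monodromy. We state the two consequences that we need, and then give a
local test for the monodromy to be as large as possible.

\subsection{The general inequalities}

Let $V$ be a real flat sub-Hodge structure of $H^1$ over a connected
finite cover of an orbit closure. Denote by $r(V)$ the maximal rank of
$B_\omega$ on $V^{1,0}$, and by $p(V)$ the number of positive exponents on
$V$. The form $B_\omega$ is block diagonal for a $Q$-orthogonal sum of
such subbundles. Each block has its maximal rank almost everywhere, so
both $r$ and $p$ are additive.

\begin{theorem}[{Filip \cite[Theorem~1.1]{Fi17}}]\label{thm:filip}
For every such $V$:
\begin{enumerate}
\item $r(V)\le p(V)$;
\item if the monodromy of $V$ is Zariski dense in $\Sp(V)$, then $V$ has
no zero exponent, so that $p(V)=\frac12\dim V$.
\end{enumerate}
\end{theorem}

Filip states the theorem for the irreducible pieces of the cocycle, and
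(i) follows by summation. The next two bounds are immediate from known
formulas for the sum of the exponents.

\begin{proposition}\label{prop:bounds}
An orbit closure of genus $g$ satisfies $g\le6r$. If $g\le2$, then $r=p$.
\end{proposition}

\begin{proof}
By the Kontsevich--Forni formula, $\lambda_1+\dots+\lambda_g$ is the mean
of the sum of the squared singular values of $B_\omega$ for the Hodge norm
\cite{Fo02,FMZ}. These singular values are at most one, by the
Cauchy--Schwarz inequality in \eqref{eq:B}. Hence
\begin{equation}\label{eq:sum}
 \lambda_1+\dots+\lambda_g\le r.
\end{equation}
Since $\lambda_1=1$, we have $r\ge1$, and $r=1$ forces $p=1$. Together
with \eqref{eq:filip}, this proves the second assertion.

For $g\ge2$, let $m_j$ be the orders of the zeros of $\omega$. The formula
of \cite[Theorem~1]{EKZ}, whose regularity hypothesis always holds
\cite{AMY}, gives
\[
 \lambda_1+\dots+\lambda_g\ge\frac1{12}\sum_j\frac{m_j(m_j+2)}{m_j+1}
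 >\frac{g-1}6.
\]
Now \eqref{eq:sum} gives $g-1<6r$.
\end{proof}

\subsection{Variations of rank one}

The Kodaira--Spencer map belongs to the Lie algebra of the algebraic
monodromy group. When its rank is one, it is an infinitesimal
transvection. The last step below is a version of the Kazhdan--Margulis
argument for groups containing transvections; compare
\cite[Th\'eor\`eme~5.10]{De74}.

\begin{proposition}[Rank one and dense monodromy]\label{prop:rank-one}
Let $V\ne0$ be a polarized integral variation of Hodge structure of types
$(1,0)$ and $(0,1)$ on a smooth connected algebraic curve. Suppose that
its Kodaira--Spencer form has rank at most one everywhere, and that it has
no nonzero flat holomorphic class. Then its monodromy is Zariski dense in
$\Sp(V)$.
\end{proposition}

\begin{proof}
The hypotheses persist on a finite \'etale cover. We may therefore assume
that the complex Zariski closure $G$ of the monodromy is connected. It is
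reductive by Deligne's semisimplicity theorem \cite[4.2.6]{De71}. The
Kodaira--Spencer form is not identically zero, since $V^{1,0}$ is not
flat. Choose a point $b$ where it is nonzero and a local parameter $u$.
Let $\theta$ be the endomorphism of $H=V_{b,\C}$ which vanishes on
$H^{0,1}$ and equals the $(0,1)$ component of $\nabla_u$ on $H^{1,0}$.
It has rank one.

\step{1. The map $\theta$ lies in $\Lie G$.}
A $G$-invariant tensor in $H^{\otimes m}\otimes(H^*)^{\otimes n}$ extends
to a global flat section. By the theorem of the fixed part, its Hodge
components are flat \cite[Theorem~7.22]{Schmid}. If $\tau$ is the
component of type $(a,a')$, then $\theta\tau$ is the component of type
$(a-1,a'+1)$ of $\nabla_u\tau=0$. Thus $\theta$ kills all invariant
tensors. A reductive group is the pointwise stabilizer of its invariant
tensors \cite[Proposition~3.1(c)]{De82}, so $\theta\in\Lie G$.

\step{2. The representation is irreducible.}
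The algebra $\operatorname{End}_G(H)$ is a sub-Hodge structure of
$\operatorname{End}(H)$, again by the theorem of the fixed part. The
Hodge circle acts on it by algebra automorphisms and is connected, so it
fixes the central idempotents. This holds at every base point. The
isotypic components of $V_\C$ are consequently compatible with the Hodge
decomposition.

The generic ranks of the Kodaira--Spencer maps of these components add
up to one. Exactly one component therefore has a nonzero map. It is
irreducible, because $\theta\in\Lie G$ has equal ranks on isomorphic
summands. Let $V'$ be the sum of the other components. Its $(1,0)$ part is
flat and hence zero. The complex conjugate of $V'$ is then a flat
subbundle of $V^{1,0}$, so $V'=0$.

\step{3. The group contains all transvections.}
For $v\in H$ put $N_v(x)=Q(x,v)v$. Every element of rank one in
$\mathfrak{sp}(H)$ has this form, so $\theta=N_{v_0}$ with $v_0\ne0$. Let
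$Z$ be the Zariski closure of $\C\cdot Gv_0$. It is an irreducible
$G$-stable cone, and $N_v\in\Lie G$ for every $v\in Z$. By Step~2 it spans
$H$. The condition $Q(v',v)\ne0$ thus defines a dense open subset of
$Z\times Z$. On this subset,
\[
 v'+v=\exp\bigl(N_v/Q(v',v)\bigr)v'\in Z.
\]
Hence $Z+Z\subset Z$, and $Z=H$. The $N_v$ span $\mathfrak{sp}(H)$, which
proves that $G=\Sp(H)$.
\end{proof}

\section{Covers with four branch values}\label{sec:hurwitz}

The Teichm\"uller curves in this paper are families of covers of the
sphere. We recall this description and then give two rank computations,
one local at a branch value and one at a degenerate fibre.

\subsection{The Hurwitz deformation}

Let $\pi:X\to\PP$ be a connected cover whose critical values lie in a set
$D$ of four points. We allow $\pi$ to be unramified over a point of $D$.
Moving $D$ while keeping the topological type of $\pi$ gives the
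\emph{Hurwitz deformation} of $X$. Its parameter is the cross-ratio of
$D$. There are finitely many covers of each degree, so after adding a
level structure we obtain a family over a connected finite \'etale cover
$U$ of $M_{0,4}$. We choose $U$ so that the intermediate covers of $\pi$
also form families.

In a coordinate $w$ on the target, put
\[
 q_D=\frac{dw^2}{\prod_{c\in D,\ c\ne\infty}(w-c)}.
\]
This quadratic differential has a simple pole at each point of $D$.
The following lemma is standard.

\begin{lemma}\label{lem:teich}
Suppose that $\pi^*q_D=\omega^2$. Then $(X,\omega)$ generates the
Teichm\"uller curve of a square-tiled surface, and $U$ is a finite cover
of this curve. The form $B_\omega$ is a nonzero multiple of the
Kodaira--Spencer form of the Hurwitz deformation.
\end{lemma}

\begin{proof}
Let $E$ be the elliptic curve $\eta^2=\prod(w-c)$, with origin over a
point of $D$. The function $\eta=dw/\omega$ lifts $\pi$ to a map $X\to E$
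under which $dw/\eta$ pulls back to $\omega$. This map is branched only
over two-torsion points, so an affine image of $(X,\omega)$ is
square-tiled. Affine deformations of $E$ commute with $-1$ and lift to
$X$. They identify the Teichm\"uller disc of $(X,\omega)$ with the
universal cover of $M_{0,4}$, and the family on this disc with the Hurwitz
deformation. The remaining assertions follow.
\end{proof}

We will factor $\pi$ through a rational map $P:\PP\to\PP$ with critical
values in $D$. For a subset $\Sigma\subset P^{-1}(D)$ with $2h+2$ points,
let $C_\Sigma$ be the double cover of the source of $P$ branched along
$\Sigma$. It has genus $h$, and it deforms together with $P$. At a point
of local degree $e$ over $D$, the differential $P^*q_D$ has order $e-2$.
It therefore becomes a square on $C_{\Sigma_{\mathrm{odd}}}$, where
\[
 \Sigma_{\mathrm{odd}}=\{x\in P^{-1}(D):
     \text{the local degree of $P$ at $x$ is odd}\}.
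\]

\subsection{Moving one branch value}

A M\"obius normalization fixes any three points of $D$. The
Kodaira--Spencer form can thus be computed from the fibre over any
remaining point that we select. Call $P$ \emph{primitive} if its monodromy
group is a primitive permutation group. Equivalently, $P$ is not a
composite of two maps of degree at least two.

\begin{proposition}[The rank from one fibre]\label{prop:fibre}
Suppose that, for some $c\in D$, the fibre $P^{-1}(c)$ is disjoint from
$\Sigma$ and contains exactly $k$ critical points $z_1,\dots,z_k$, all
simple, with $1\le k\le h$. Then the Hurwitz deformation of $C_\Sigma$ has
the following properties.
\begin{enumerate}
\item Its Kodaira--Spencer form has rank $k$ everywhere. The kernel
consists of the holomorphic forms which vanish over $z_1,\dots,z_k$.
\item If $P$ is primitive, there is no nonzero flat holomorphic class.
\end{enumerate}
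\end{proposition}

\begin{proof}
Choose $w$ so that $c$ is finite and the other three points of $D$ stay
fixed. Then $u=c$ is a local parameter of the deformation.

\step{1. Differentiate at fixed $w$.}
Let $\alpha$ be a holomorphic family of holomorphic forms, and let
$\dot\alpha$ be its $u$-derivative with $w$ held fixed. Integrating over
cycles with fixed projection to the $w$-line shows that $\dot\alpha$ has
the periods of $\nabla_u\alpha$. Where $w$ is a local coordinate on
$C_\Sigma$, the form $\dot\alpha$ is holomorphic. Over a fixed value
$c'\in D$, a root of $w-c'$, or of $1/w$, is a coordinate independent of
$u$. So $\dot\alpha$ is holomorphic there too.

There remain the two points over each $z_j$. At both of them use the
coordinate $\zeta$ given by $\zeta^2=w-u$ near $z_j$, and write
$\alpha=a(\zeta,u)\,d\zeta$. At fixed $w$ we have
$\partial_u\zeta=-1/(2\zeta)$, and therefore
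\begin{equation}\label{eq:local}
 \dot\alpha=(\partial_ua)\,d\zeta-d\Bigl(\frac a{2\zeta}\Bigr).
\end{equation}

\step{2. Take the residue pairing.}
By \eqref{eq:local}, $\dot\alpha$ is a differential of the second kind.
Its cup product with a holomorphic form $\beta$ is, up to a fixed nonzero
factor, the sum of the residues of $\beta$ times local primitives of
$\dot\alpha$. Let $\alpha(z_j)$ denote $a(0,u)$ at one chosen point over
$z_j$, and define $\beta(z_j)$ likewise. Both values change sign at the
other point. Hence
\[
 Q(\nabla_u\alpha,\beta)=\kappa\sum_{j=1}^k\alpha(z_j)\beta(z_j),
 \qquad \kappa\ne0.
\]
In a hyperelliptic model, the holomorphic forms are $f(x)\,dx/y$ with
$\deg f\le h-1$. Evaluation at $k\le h$ distinct points outside $\Sigma$
is onto $\C^k$. This proves (i).

\step{3. A flat form is independent of $u$.}
Suppose that $\nabla_u\alpha=0$. By (i), all $\alpha(z_j)$ vanish. Then
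\eqref{eq:local} shows that $\dot\alpha$ is holomorphic. Its periods are
zero, so $\dot\alpha=0$. The function $\alpha^2/dw^2$ descends to the
source of $P$. On a small disc in the complement of $D$, the inverse
branches of $P$ turn it into algebraic functions
$\psi_1(w),\dots,\psi_n(w)$, where $n=\deg P$. None of them depends on $u$.

\step{4. Descend to the target.}
The continuations of the $\psi_i$ have only finitely many branch points
and poles. Fix a value of $u$ outside this finite set. If $\sigma$ is any
conjugate, in the monodromy group of $P$, of the local monodromy at $u$,
then analytic continuation gives $\psi_{\sigma(i)}=\psi_i$. These
conjugates generate a nontrivial normal subgroup, which is transitive
because $P$ is primitive. All the $\psi_i$ therefore equal one rational
function $\psi$, and $\alpha^2$ is the pullback of $\psi\,dw^2$.

This quadratic differential is integrable, so its poles are simple. It
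is holomorphic outside $D$ and at $u$. A quadratic differential on $\PP$
with at most three simple poles is zero. Thus $\alpha=0$.
\end{proof}

\begin{corollary}\label{cor:one-point}
If $P$ is primitive and $k=1$ in Proposition~\ref{prop:fibre}, then
$H^1(C_\Sigma)$ has Kodaira--Spencer rank one, and its monodromy over $U$
is Zariski dense in $\Sp_{2h}$.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:fibre} and \ref{prop:rank-one}.
\end{proof}

\subsection{A degeneration of maximal rank}

The opposite extreme is detected at the boundary. The next lemma is a
hyperelliptic form of the degeneration used in \cite{Fo02,Fo11}.

\begin{lemma}\label{lem:cusp}
Let $F_s$ be a monic polynomial of degree $2h+1$ or $2h+2$, depending
holomorphically on $s$ near $s_0$ and squarefree for $s\ne s_0$. Suppose
that $F_{s_0}=A^2T$, where $\deg A=h$ and $AT$ is squarefree. Then the
Kodaira--Spencer form of $y^2=F_s(x)$ has rank $h$ for all $s\ne s_0$
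sufficiently near $s_0$.
\end{lemma}

\begin{proof}
Since $T$ has degree one or two, the special fibre is an irreducible
rational curve with $h$ nodes. Its vanishing cycles form one half of a
symplectic basis. The corresponding period matrix is
\[
 \Pi(s)=\frac{\log(s-s_0)}{2\pi i}\operatorname{diag}(m_1,\dots,m_h)
          +\Pi_0(s),
\]
where $\Pi_0$ is holomorphic and $m_j\ge1$ is the order of the smoothing
parameter of the $j$th node \cite[Chapter~III]{Fay}. Consequently
$(s-s_0)\Pi'(s)$ tends to an invertible matrix.
\end{proof}

\section{The example of genus three}\label{sec:three}

In genus three a single hyperelliptic curve suffices. A fibre with two
critical points gives rank two, and the tautological plane accounts for
one of the two directions.

\subsection{The pencil and its kernel}

Put
\begin{equation}\label{eq:P3}
 P(x)=\frac{(x+9)(x+1)^3}{64x},
 \qquad\text{so that}\qquad
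 P(x)-1=\frac{(x^2+6x-3)^2}{64x}.
\end{equation}
This map has degree four. Its local degrees are $(3,1)$ over $0$, $(3,1)$
over $\infty$, and $(2,2)$ over $1$. By the Riemann--Hurwitz formula it
has no other critical value. Its monodromy group is transitive on four
letters and contains a three-cycle, so it is primitive.

Take $D=\{0,1,\infty,t\}$. Then
$\Sigma_{\mathrm{odd}}=\{0,-1,-9,\infty\}\cup P^{-1}(t)$, and
$C_{\Sigma_{\mathrm{odd}}}$ is the curve $X_t$ of \eqref{eq:pencil}.
With $m=x(x+1)(x+9)$ and $n=x^2+6x-3$, we have
\begin{equation}\label{eq:mn}
 mP'=3nP,\qquad y^2=64xm(P-t).
\end{equation}
These identities and \eqref{eq:P3} give $P^*q_D=(24\,\omega_t)^2$. By
Lemma~\ref{lem:teich}, the pencil sweeps out a Teichm\"uller curve $\MM$.

\begin{proposition}\label{prop:three}
At every point of $\MM$, the kernel of $B_\omega$ is the line spanned by
$(x^2+6x-3)\,dx/y$. The monodromy on the complement of the tautological
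plane is Zariski dense in $\Sp_4$, and $p(\MM)=3$.
\end{proposition}

\begin{proof}
The fibre of $P$ over $1$ is disjoint from $\Sigma_{\mathrm{odd}}$ and
consists of the two roots of $n$. Proposition~\ref{prop:fibre}, with $k=2$
and $h=3$, gives the kernel and excludes flat holomorphic classes.

Write $H^1(X_t)=H^1(E)\oplus V$ orthogonally, with $E$ as in
Lemma~\ref{lem:teich}. The tautological plane $H^1(E)$ has exponents
$\pm1$, and $B_\omega(\omega,\omega)\ne0$. The form thus has rank one on
$V$. Proposition~\ref{prop:rank-one} gives the monodromy, and
Theorem~\ref{thm:filip}(ii) gives $p(V)=2$.
\end{proof}

\begin{remark}[A direct check]
The kernel can be verified without Proposition~\ref{prop:fibre}. From
\eqref{eq:mn} we obtain
\[
 \partial_t\Bigl(n\frac{dx}y\Bigr)=\frac n{P-t}\,\frac{dx}{2y},
 \qquad
 d_x\Bigl(\frac my\Bigr)
  =\Bigl(m'-\frac mx-3n-\frac{3tn}{P-t}\Bigr)\frac{dx}{2y}.
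\]
Since $m'-m/x-3n=-(x^2+8x-9)$, this is \eqref{eq:certificate}.
\end{remark}

\subsection{Comparison with the Delecroix--Matheus surface}

The surface of genus three in \cite{DM} has eight squares. Their right
and upper neighbours are given by
\[
 \rho=(1\,2\,3\,4)(5\,6\,7\,8),\qquad \mu=(1\,2\,3\,5)(4\,8\,7\,6).
\]

\begin{proposition}\label{prop:DM}
This square-tiled surface generates the Teichm\"uller curve $\MM$.
\end{proposition}

\begin{proof}
A horizontal shear replaces $\mu$ by
$\nu=\mu\circ\rho^{-1}=(1\,8\,6)(4\,5\,7)$. The sets $\{1,3,6,8\}$ and
$\{2,4,5,7\}$ are preserved by $\nu$ and exchanged by $\rho$. The sheared
surface is therefore a cover of degree four of $E=\C/(2\Z+i\Z)$, with the
first set over the unit square. The commutator of $\rho$ and $\nu$ is a
three-cycle on each set. Thus each of the points $0,1\in E$ has two
preimages, of local degrees three and one.

The permutation $\iota=(1\,4)(2\,3)(5\,6)(7\,8)$ conjugates $\rho$ and
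$\nu$ to their inverses. The half-turns taking square $j$ to square
$\iota(j)$ consequently define an involution over $z\mapsto-z$. It fixes
the four points over $0$ and $1$. It also fixes the four points over
$i/2$, which are the midpoints of the vertical edges $4|1$, $2|3$, $5|6$
and $7|8$. It fixes no point over $1+i/2$.

With these eight fixed points, the quotient is a sphere. Its map to
$E/\{\pm1\}$ has local degrees $(3,1)$, $(3,1)$, $(2,2)$ and $(1,1,1,1)$
over the four branch values of $E$. The monodromy is generated by a
three-cycle and a double transposition. Such a pair in $S_4$ is unique up
to conjugation, so the map is isomorphic to \eqref{eq:P3}. The surface is
the double cover branched along $\Sigma_{\mathrm{odd}}$, as required.
\end{proof}

Propositions~\ref{prop:three}, \ref{prop:DM} and \ref{prop:bounds} prove
Theorem~\ref{thm:A}, and with it the case $g=3$ of Theorem~\ref{thm:B}.

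\section{Square-tiled surfaces in every genus}\label{sec:every}

For $g\ge4$ we use a cover of the source of $P$ with group $(\Z/2)^2$.
Its three intermediate double covers allow three separate rank
computations.

\subsection{Biquadratic covers}\label{subsec:biquadratic}

Put $\Sigma_1=\Sigma_{\mathrm{odd}}$, and suppose that it is nonempty.
Choose nonempty subsets $\Sigma_2,\Sigma_3\subset P^{-1}(D)$ of even
cardinality whose symmetric difference is $\Sigma_1$. Write
$C_j=C_{\Sigma_j}$, and let $g_j$ be its genus. The normalization $X$ of
$C_2\times_{\PP}C_3$ is a connected Galois cover of $\PP$ with group
$(\Z/2)^2$, and its intermediate double covers are $C_1,C_2,C_3$.

Since $X$ covers $C_1$, the pullback of $q_D$ to $X$ is a square.
Lemma~\ref{lem:teich} gives the Teichm\"uller curve $\MM$ of a
square-tiled surface. Over $U$, the three nontrivial characters of the
group give an orthogonal decomposition into flat sub-Hodge structures,
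\begin{equation}\label{eq:splitting}
 H^1(X)=H^1(C_1)\oplus H^1(C_2)\oplus H^1(C_3).
\end{equation}
In particular, $X$ has genus $g_1+g_2+g_3$.

If $C_j$ has maximal Kodaira--Spencer rank somewhere, its summand has
$r=p=g_j$ by Theorem~\ref{thm:filip}(i). If Corollary~\ref{cor:one-point}
applies to $C_j$, its summand has $r=1$ and $p=g_j$ by
Theorem~\ref{thm:filip}(ii). In the constructions below, every nonzero
summand is of one of these two kinds.

\subsection{Genus four}

Take $P=x^3-3x$ and $D=\{-2,2,\infty,t\}$. The degree is prime, so $P$ is
primitive, and
\[
 P+2=(x-1)^2(x+2),\qquad P-2=(x+1)^2(x-2).
\]
Choose
\[
 \Sigma_1=P^{-1}(t)\cup\{-2,2,\infty\},\qquad
 \Sigma_2=P^{-1}(t)\cup\{-2,1,\infty\},\qquad
 \Sigma_3=\{1,2\}.
\]
The three genera are $2,2,0$. The curve $C_1$ is
$y^2=(x^3-3x-t)(x^2-4)$. At $t=2$ the right side becomes
$\bigl((x+1)(x-2)\bigr)^2(x+2)$, so $C_1$ has maximal rank by
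Lemma~\ref{lem:cusp}. The fibre $P^{-1}(2)=\{-1,2\}$ is disjoint from
$\Sigma_2$ and contains one simple critical point. Hence
Corollary~\ref{cor:one-point} applies to $C_2$. We obtain $p(\MM)=4$ and
$r(\MM)=3$, which is the case $g=4$ of Theorem~\ref{thm:B}.

\subsection{Polynomials with two simple critical values}

To apply Corollary~\ref{cor:one-point} to both $C_2$ and $C_3$, we need
two fibres which each contain a single simple critical point. Fix $N\ge4$.
For $s\ne0,1$ put
\begin{equation}\label{eq:PN}
 P_s(x)=x(x-1)^2(x-s)^{N-3}.
\end{equation}
Its logarithmic derivative is $R_s(x)/\bigl(x(x-1)(x-s)\bigr)$, where
\[
 R_s(x)=Nx^2-(3s+N-2)x+s.
\]
The values $R_s(0)=s$, $R_s(1)=2(1-s)$ and $R_s(s)=(N-3)s(s-1)$ are
nonzero. The roots $z_1,z_2$ of $R_s$ are therefore the finite critical
points outside $P_s^{-1}(0)$. Put $v_j=P_s(z_j)\ne0$ and
$D=\{0,\infty,v_1,v_2\}$.

\begin{lemma}\label{lem:PN}
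For all but finitely many $s$, the values $v_1,v_2$ are distinct, $s$ is
a local parameter of the Hurwitz deformation, and $P_s$ is primitive.
The curve $C_{\Sigma_{\mathrm{odd}}}$ has genus $N-2$, and among these
parameters there are some at which its Kodaira--Spencer rank is $N-2$.
\end{lemma}

\begin{proof}
\textit{1. The cross-ratio varies.}
The discriminant of $R_s$ is $(3s+N-2)^2-4Ns$. It equals $(N-2)^2$ at
$s=0$ and $(N-1)^2$ at $s=1$, so it has a root $s_0\ne0,1$. The symmetric
expression $v_1/v_2+v_2/v_1$ is a rational function of $s$, equal to $2$
at $s_0$. As $s\to0$, the roots of $R_s$ tend to $0$ and $(N-2)/N$. One
critical value tends to zero and the other has a nonzero limit, so this
function has a pole at $0$. It is nonconstant, which proves the first two
assertions.

\step{2. The polynomial is primitive.}
Suppose that $v_1\ne v_2$ and that $P_s=f_1\circ f_2$ with both degrees at
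least two. Since $P_s$ is totally ramified at infinity, we may take
$f_1,f_2$ to be polynomials. Over a critical value of $f_1$, the map $P_s$
has at least $\deg f_2\ge2$ critical points, counted with multiplicity.
Neither $v_j$ is such a value. The only finite critical value of $f_1$ is
therefore $0$, and $f_1$ is a constant times a power of a linear
polynomial. This is impossible because $P_s$ has a simple zero at $x=0$.

\step{3. Let the two critical points collide.}
Put $T_s=x(x-s)$ if $N$ is even, and $T_s=x$ if $N$ is odd. The curve
$C_{\Sigma_{\mathrm{odd}}}$ has equation $y^2=F_s(x)$, where
\[
 F_s(x)=\frac{P_s(x)-v_1}{(x-z_1)^2}\cdot
        \frac{P_s(x)-v_2}{(x-z_2)^2}\cdot T_s(x).
\]
Its genus is $N-2$. The coefficients of $F_s$ are polynomials in
$s,z_1,z_2$, symmetric in $z_1,z_2$, and hence are holomorphic at $s_0$.
There the roots of $R_s$ coincide at a point $z_0$ of local degree three.
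Thus
\[
 F_{s_0}=A^2T_{s_0},\qquad
 A=\frac{P_{s_0}(x)-P_{s_0}(z_0)}{(x-z_0)^2}.
\]
The polynomial $A$ has degree $N-2$. It has a simple root at $z_0$, and
its other roots are not critical points. It is coprime to $T_{s_0}$
because $P_{s_0}(z_0)\ne0$. Lemma~\ref{lem:cusp} now gives maximal rank
near $s_0$.
\end{proof}

\subsection{Genus at least five}

It remains to distribute the points over $0$ and $\infty$ between
$\Sigma_2$ and $\Sigma_3$. Their distribution adjusts the parity of the
genus.

\begin{proof}[Proof of Theorem~\ref{thm:B} for $g\ge5$]
Put $N=\lfloor g/2\rfloor+2$, so that $N\ge4$ and $g$ is $2N-3$ or $2N-4$.
Fix a parameter $s$ for which all conclusions of Lemma~\ref{lem:PN} hold.
Let $\Phi_j$ be the set of the $N-2$ noncritical points of
$P_s^{-1}(v_j)$. The local degrees at $0,1,s,\infty$ are $1,2,N-3,N$.
Therefore
\[
 \Sigma_1=\Phi_1\cup\Phi_2\cup
 \begin{cases}\{0,s\},&N\text{ even},\\ \{0,\infty\},&N\text{ odd}.\end{cases}
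\]
Set $\Sigma_2=\Phi_1\cup S_2$ and $\Sigma_3=\Phi_2\cup S_3$, with the
following choices.
\begin{center}
\begin{tabular}{@{}llllll@{}}
\toprule
$g$ & $N$ & $S_2$ & $S_3$ & $g_2$ & $g_3$\\
\midrule
$2N-3$ & even & $\{1,\infty\}$ & $\{0,1,s,\infty\}$ & $(N-2)/2$ & $N/2$\\
$2N-3$ & odd  & $\{0,1,s\}$    & $\{1,s,\infty\}$   & $(N-1)/2$ & $(N-1)/2$\\
$2N-4$ & even & $\{0,1\}$      & $\{1,s\}$          & $(N-2)/2$ & $(N-2)/2$\\
$2N-4$ & odd  & $\{1\}$        & $\{0,1,\infty\}$   & $(N-3)/2$ & $(N-1)/2$\\
\bottomrule
\end{tabular}
\end{center}
In every row, $\Sigma_2$ and $\Sigma_3$ have even cardinality and
symmetric difference $\Sigma_1$. Moreover $g_2,g_3\ge1$ and
$(N-2)+g_2+g_3=g$. Section~\ref{subsec:biquadratic} thus gives a
Teichm\"uller curve $\MM$ in genus $g$.

The fibre over $v_2$ is disjoint from $\Sigma_2$ and has the single simple
critical point $z_2$. The fibre over $v_1$ is disjoint from $\Sigma_3$ and
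has the single simple critical point $z_1$. Corollary~\ref{cor:one-point}
applies to $C_2$ with $c=v_2$, and to $C_3$ with $c=v_1$. The curve $C_1$
has maximal rank by Lemma~\ref{lem:PN}. Summing over \eqref{eq:splitting}
gives
\[
 p(\MM)=g,\qquad r(\MM)=(N-2)+1+1=\lfloor g/2\rfloor+2.
\]
For $g\ge5$ the last number is at most $g-1$.
\end{proof}

\section{Covers of hyperelliptic orbit closures}\label{sec:covers}

A summand of rank one depends only on the cross-ratio of four points.
On a hyperelliptic surface, four Weierstrass points provide such a
cross-ratio, and a fibre product places the summand in the Hodge bundle
of a cover.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textit{1. A pencil of rank one.}
Let $P=x^{2h}(x-1)$. Its critical values are $0$, $\infty$ and
$v=P\bigl(2h/(2h+1)\bigr)$, and the fibre over $v$ contains one simple
critical point. The monodromy group is transitive on $2h+1$ letters and
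contains a $2h$-cycle, so it is primitive. Apply
Corollary~\ref{cor:one-point} with $D=\{0,v,\infty,t\}$,
$\Sigma=P^{-1}(t)\cup\{\infty\}$ and $c=v$. The pencil
\[
 Y_t:\ y^2=x^{2h}(x-1)-t,\qquad t\in\C\setminus\{0,v\},
\]
has genus $h$, Kodaira--Spencer rank one, and Zariski dense monodromy.
The function $w=P(x)$ presents $Y_t$ as a cover of $\PP$ branched over $D$.

\step{2. The cross-ratio on $\NN$.}
Allow the area to vary, and pass to a connected finite cover $\NN'$ of
$\NN$ with a level structure and labelled Weierstrass points. It is a
smooth quasi-projective variety, and its map to moduli is algebraic
\cite{Fi16}. The curve $X_0$ underlying a point $(X_0,\omega_0)$ varies
along a Teichm\"uller geodesic. Hence some four of its Weierstrass points
have a nonconstant cross-ratio in the hyperelliptic quotient. Normalize
the quotient map $w:X_0\to\PP$ so that their images are $0,v,\infty,t$.
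This defines a dominant morphism $t:\NN'\to\C\setminus\{0,v\}$.

\step{3. The locus of covers.}
Let $X$ be a connected component of the normalization of
$X_0\times_{\PP}Y_t$, and let $\omega$ be the pullback of $\omega_0$. Both
projections of $X$ are surjective. The cover $X\to X_0$ is branched only
over the four chosen points, and its topological type is locally
constant. After replacing $\NN'$ by a connected finite \'etale cover,
these covers form a family.

The hyperelliptic involution negates $\omega_0$. Affine deformations
therefore commute with it and carry Weierstrass points to Weierstrass
points. They lift to $X$, so the family is $\SL$-invariant. Its surfaces
of unit area form a connected locus of branched covers of $\NN$, with the
lifted invariant measure. This is the required orbit closure $\MM$.

\step{4. Rank and exponents.}
Let $V\subset H^1(X,\R)$ be the pullback of $H^1(Y_t,\R)$. As a variation
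of Hodge structure, it is pulled back from the pencil by the morphism $t$.
Step~1 gives $r(V)\le1$. Over the complement of a finite set, $t$ is a
topological fibre bundle whose fibres have finitely many components. The
image of $\pi_1(\NN')$ consequently has finite index in
$\pi_1(\C\setminus\{0,v\})$. Since $\Sp(V)$ is connected, the monodromy of
$V$ remains Zariski dense, and Theorem~\ref{thm:filip}(ii) gives $p(V)=h$.

If $r(V)$ were zero, $t$ would be constant along every Teichm\"uller
geodesic, and hence constant by ergodicity. Thus $r(V)=1$. Finally,
Theorem~\ref{thm:filip}(i) applied to the orthogonal complement of $V$
gives $p(\MM)-r(\MM)\ge p(V)-r(V)=h-1$.
\end{proof}

The constructions leave two questions. By Theorem~\ref{thm:B} and
Proposition~\ref{prop:bounds}, the supremum of $p(\MM)/r(\MM)$ over all
orbit closures lies between $2$ and $6$. Is it equal to $2$? In all our
examples, $\omega^2$ is the pullback of a quadratic differential on the
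sphere. Is there an orbit closure with $r<p$ whose generic surface has no
such quotient?

\end{document}
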